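\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title{Sharp reverse hypercontractivity for resampling noise and applications to correlation distillation from dice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each of $k$ players sees an independent $\rho$-correlated copy of a string of fair $m$-sided dice. Without communicating, they try to agree on one fair die. For $m=2$, the best probability of agreement is known to be $k^{-(1/\rho^2-1)+o(1)}$. For $m\ge3$, Mossel, Oleszkiewicz and Sen~\cite{MOS13} placed it between two powers of $k$ and left the exponent open. We solve this problem and also find the second-order term: the probability is
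$$k^{-\gamma}\exp\big(-(c+o(1))\sqrt{\log k}\big),$$
where $\gamma$ and $c>0$ are determined by an explicit function of one variable. The exponent $\gamma$ is strictly decreasing in $m$, and is always smaller than $1/\rho^2-1$.

For the proof we determine the exact range of reverse hypercontractivity for resampling noise on every finite probability space. We then use the equality cases, a sequential coupling and the martingale central limit theorem to obtain a dimension-free isoperimetric estimate that is sharp to second order.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\textbf{Reverse hypercontractivity.}
Let $(\Omega,\mu)$ be a finite probability space with at least two points, all of positive mass. For $f:\Omega\to(0,\infty)$, write $\|f\|_s=(\E f^s)^{1/s}$ when $s\ne0$, and $\|f\|_0=\exp\E\log f$. All logarithms are natural. A Markov operator $T$ is reverse hypercontractive for exponents $q<p<1$ if
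\begin{equation}\label{EqnRHC}
\|Tf\|_q\ge\|f\|_p\qquad\text{for all } f>0.
\end{equation}
These inequalities go back to Borell~\cite{Bor82}. They pass from $T$ to $T^{\otimes n}$ with the same exponents~\cite{Bor82,MOS13}, and they bound from below the probability of moving from one given set to another~\cite{MORSS06}.

\textbf{Resampling noise.}
Fix $\rho\in(0,1)$. From now on,
$$Tf=\rho f+(1-\rho)\E f,\qquad T(x,y)=\rho\one\{x=y\}+(1-\rho)\mu(y).$$
This is the simple operator of~\cite{MOS13}. For uniform $\mu$ it is the ferromagnetic Potts channel.

For a fair coin, Borell showed that \eqref{EqnRHC} holds exactly when $\rho^2\le\frac{1-p}{1-q}$. Mossel, Oleszkiewicz and Sen~\cite{MOS13} proved that on every $(\Omega,\mu)$ it holds whenever
\begin{equation}\label{EqnMOS}
\rho\le\frac{1-p}{1-q}.
\end{equation}
They also gave weaker sufficient conditions for the cases $q\ge0$ and $p\le 0$. Our first result is a necessary and sufficient condition.

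Let $\alpha=\min_x\mu(x)$, and fix a point $\omega$ of mass $\alpha$. For $r>0$, the \emph{spike} $f_r$ is the function equal to $r$ at $\omega$ and to $1$ elsewhere.

\begin{thm}[Sharp reverse hypercontractivity]\label{ThmRHC}
Let $q<p<1$. Then \eqref{EqnRHC} holds if and only if $\|Tf_r\|_q\ge\|f_r\|_p$ for all $r>0$. In particular, its validity depends on $\mu$ only through $\alpha$.
\end{thm}

Two-valued extremizers are known for several related inequalities. See Diaconis and Saloff-Coste~\cite{DSC96} for the log-Sobolev inequality, Wolff~\cite{Wol07} for forward hypercontractivity, and Gu and Polyanskiy~\cite{GP23} for non-linear log-Sobolev and strong data processing inequalities. As in~\cite{GP23}, we first count the solutions of a Lagrange equation and then determine the multiplicities. Here the equation can have three solutions. We deal with this by optimizing over a larger class of distributions, in which mass can be moved continuously.

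The case $q=0$ is the one used in the applications. Define
$$J_p(f)=\E\log Tf-\log\|f\|_p,\qquad j_p(r)=J_p(f_r).$$
With $\rho_0=(1-\rho)\alpha$ and $\rho_1=\rho+\rho_0$, we have
\begin{equation}\label{Eqnj}
\begin{split}
j_p(r)={}&\alpha\log(1+\rho_1(r-1))+(1-\alpha)\log(1+\rho_0(r-1))\\
&-\frac1p\log(1+\alpha(r^p-1)).
\end{split}
\end{equation}

\begin{prop}\label{PropCritical}
Assume $\alpha<\frac12$. There is a largest $p_*\in(0,1)$ such that $j_{p_*}\ge0$ on $(0,\infty)$, and
$$1-\rho\le p_*<1-\rho^2.$$
The function $j_{p_*}$ has exactly one zero $r_*$ besides $1$, and $r_*>1$. Furthermore, $J_{p_*}(f)\ge0$ for all non-zero $f\ge0$. Equality holds exactly for constants and for multiples of the spike $f_{r_*}$, placed at any point of mass $\alpha$.
\end{prop}

Our constants are read off from $(p_*,r_*)$. Let $d(\cdot\|\cdot)$ be the binary relative entropy, and set
$$x_*=\frac{\alpha r_*^{p_*}}{1-\alpha+\alpha r_*^{p_*}},\quad D_*=d(x_*\|\alpha),\quad V_*=\alpha(1-\alpha)\log^2\frac{1+\rho_1(r_*-1)}{1+\rho_0(r_*-1)},$$
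\begin{equation}\label{EqnConst}
\gamma=\frac{p_*}{1-p_*},\qquad \sigma=\sqrt{V_*/D_*}.
\end{equation}

\textbf{Escape probabilities.}
Let $X\sim\mu^{n}$, and let $Y$ be obtained from $X$ through $T^{\otimes n}$. We ask how reliably a rare event for $X$ can confine $Y$ to a set of fixed measure. For $a\in(0,1)$ and $L>0$, define
$$e_a(L)=\inf\big\{\PP(Y\notin A\mid X\in B):\ \mu^{n}(A)\le a,\ \mu^{n}(B)\ge e^{-L}\big\},$$
where the infimum is over all $n\ge1$ and all $A,B\subseteq\Omega^n$. Let $\Phi$ be the standard normal distribution function.

\begin{thm}[Second-order escape estimate]\label{ThmEscape}
Assume $\alpha<\frac12$, and fix $a\in(0,1)$. As $L\to\infty$,
$$\log e_a(L)=-\frac L\gamma-\sigma\Phi^{-1}(a)\sqrt L+o(\sqrt L).$$
\end{thm}

Reverse hypercontractivity was used for second-order converses by Liu, van Handel and Verd\'u~\cite{LvHV20}. To get the exact constant, with the dimension $n$ unrestricted, we use a coupling instead. It is built one coordinate at a time, following Marton~\cite{Mar96}. Proposition~\ref{PropCritical} forces the log-likelihood ratio of this coupling to have either a large drift or a conditional variance close to $\sigma^2L$.

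\textbf{Applications.}
Let $X$ be uniform on $[m]^n$. Given $X$, let $Y^1,\dots,Y^k$ be independent outputs of $T^{\otimes n}$. Player $i$ announces $\phi_i(Y^i)$, where $\phi_i:[m]^n\to[m]$ is \emph{balanced}, meaning that it takes each value on $m^{n-1}$ points. The problem of non-interactive correlation distillation is to estimate
$$\cM_{m,\rho}(k)=\sup_n\ \sup_{\phi_1,\dots,\phi_k}\PP\big(\phi_1(Y^1)=\dots=\phi_k(Y^k)\big).$$

For coins, the many-player problem was introduced by Mossel and O'Donnell~\cite{MO05}. Mossel, O'Donnell, Regev, Steif and Sudakov~\cite{MORSS06} proved that $\cM_{2,\rho}(k)=k^{-(1/\rho^2-1)+o(1)}$. Their upper bound comes from Borell's inequality, and their lower bound from the Gaussian limit of majority. For dice, it is shown in~\cite[Section 1.7]{MOS13} that
$$c_2k^{-\gamma_2}\le\cM_{m,\rho}(k)\le c_1k^{-\gamma_1},$$
where the positive exponents $\gamma_1,\gamma_2$ depend only on $\rho$. This left open the true exponent, and whether it depends on $m$. We are not aware of a later determination for any $m\ge3$.

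\begin{thm}[Correlation distillation from dice]\label{ThmDice}
Fix $m\ge3$ and $\rho\in(0,1)$. Let $\gamma=\gamma(m,\rho)$ and $\sigma$ be given by \eqref{EqnConst} with $\alpha=\frac1m$. As $k\to\infty$,
$$\log\cM_{m,\rho}(k)=-\gamma\log k-\gamma^{3/2}\sigma\,\Phi^{-1}\Big(1-\frac1m\Big)\sqrt{\log k}+o(\sqrt{\log k}).$$
\end{thm}

The protocol attaining this uses only $n\sim(\gamma/D_*)\log k$ dice. Every player announces a fixed face whenever the number of its occurrences exceeds a threshold. The next proposition shows that the exponent does depend on $m$, and that the value for coins is never the answer for dice.

\begin{prop}\label{PropGamma}
The exponent $\gamma(m,\rho)$, $m\ge3$, has the following properties.
\begin{enumerate}
\item It is strictly decreasing in $m$, and $\frac1\rho-1\le\gamma(m,\rho)<\frac1{\rho^2}-1$.
\item For fixed $m$, as $\rho\to0$,
$$\gamma(m,\rho)\sim\frac{2(m-1)\log(m-1)}{m(m-2)}\cdot\frac1{\rho^2}.$$
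\item The limit $\gamma(\infty,\rho)=\lim_{m\to\infty}\gamma(m,\rho)$ satisfies $\gamma(\infty,\rho)\sim\frac1\rho\log\frac1\rho$ as $\rho\to0$.
\end{enumerate}
\end{prop}

\textbf{Organization.}
Section~\ref{SecRHC} proves Theorem~\ref{ThmRHC} and Proposition~\ref{PropCritical}. Section~\ref{SecCoupling} turns the case $q=0$ into estimates for couplings on one coordinate. Section~\ref{SecProd} applies them to product spaces and proves Theorem~\ref{ThmEscape}. Section~\ref{SecDice} deduces Theorem~\ref{ThmDice}. Appendix~\ref{SecGamma} proves Proposition~\ref{PropGamma}.

\section{Reverse hypercontractivity for resampling noise}\label{SecRHC}

We first rewrite \eqref{EqnRHC} in terms of the law of $f$. For $s<1$, let
$$b_s(x)=x-1-\frac{x^s-1}s,\qquad\psi_s(t)=\frac{1-e^{-st}}s,$$
with $b_0(x)=x-1-\log x$ and $\psi_0(t)=t$. Then $b_s(1)=b_s'(1)=0$ and $b_s''(x)=(1-s)x^{s-2}$. If $\E f=1$, then $\E b_s(f)=\psi_s(-\log\|f\|_s)$.

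Fix $q<p<1$ and put $\Gamma=\psi_q\circ\psi_p^{-1}$. Since $\Gamma'(\psi_p(t))=e^{(p-q)t}$, the function $\Gamma$ is increasing and strictly convex, with $\Gamma(0)=0$ and $\Gamma'(0)=1$. For a probability measure $P$ on $[0,\infty)$ with mean one, define
$$F(P)=\int b_q(\rho x+1-\rho)\,dP(x),\qquad G(P)=\int b_p(x)\,dP(x).$$
If $\E f=1$ and $f$ has law $P$, then $\|Tf\|_q\ge\|f\|_p$ is equivalent to
\begin{equation}\label{EqnFG}
F(P)\le\Gamma(G(P)).
\end{equation}
When $p\le0$ we allow $G(P)=\infty$, with $\Gamma(\infty)=\infty$.

\subsection{Reduction to spikes}

Let $\cP_\alpha$ be the set of measures with mean one that can be written as
\begin{equation}\label{EqnClass}
P=\alpha\delta_u+\alpha\delta_v+P^\circ,
\end{equation}
where $0\le u\le v$ and $P^\circ$ is a non-negative measure of mass $1-2\alpha$ on $[u,v]$. Since $v\le1/\alpha$, this set is weakly compact. It contains the law of every $f\ge0$ on $\Omega$ with $\E f=1$.

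\begin{lemma}\label{LemmaStructure}
Let $R>0$. Suppose that $F\le R\,\Gamma(G)$ on $\cP_\alpha$, with equality at some $P\ne\delta_1$. Then $P$ is supported on two positive numbers, and one of them has mass $\alpha$.
\end{lemma}

\begin{proof}
Extend $F$ and $G$ to measures of any positive mean by first rescaling to mean one. Then $\Psi=R\,\Gamma(G)-F$ is non-negative on all such measures of the form \eqref{EqnClass}, and $\Psi(P)=0$. Note that $u<1<v$ and $0<G(P)<\infty$.

Step 0 keeps the support away from zero. Step 1 studies the first variation of $\Psi$. Step 2 shows that $P$ has two atoms, and Step 3 finds their masses.

\textbf{Step 0.}
We show that $u>0$. For $p\le0$ this follows from $G(P)<\infty$. Suppose $p>0$ and $u=0$, and push $P$ forward by $x\mapsto\max(x,\ep)$. The result has the form \eqref{EqnClass}. The mean and $F$ change by $O(\ep)$, while $\int x^p\,dP$ grows by at least $\alpha\ep^p$. So $G$ drops by at least $\alpha\ep^p/p-O(\ep)$. This makes $\Psi$ negative for small $\ep$, which is impossible.

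\textbf{Step 1.}
Now $P$ lives on a compact subset of $(0,\infty)$, where all the functions involved are smooth. Let $P_\ep$ be obtained by moving mass $O(\ep)$ within $[u,v]$, or by shifting an atom by $\ep$. The chain rule gives
\begin{equation}\label{EqnVariation}
\Psi(P_\ep)=\int h\,d(P_\ep-P)+o(\ep),\qquad h(x)=\lambda b_p(x)-b_q(\rho x+1-\rho)-\kappa x.
\end{equation}
Here $\lambda=R\,\Gamma'(G(P))>0$, and the constant $\kappa$ accounts for the rescaling.

\begin{claim}\label{ClaimZeros}
The function $h'$ has at most three zeros in $(0,\infty)$. If it has three, then the middle one is a strict local maximum of $h$.
\end{claim}

\begin{proof}[Proof of Claim]
We have
$$h''(x)=\lambda(1-p)x^{p-2}-\rho^2(1-q)(\rho x+1-\rho)^{q-2}.$$
So $h''(e^t)$ has the same sign as
$$(2-q)\log(\rho e^t+1-\rho)-(2-p)t+\log\frac{\lambda(1-p)}{\rho^2(1-q)},$$
which is strictly convex in $t$. Hence $h'$ is strictly increasing, strictly decreasing and strictly increasing on three consecutive intervals, some of which may be empty. Each interval, with its endpoints, contains at most one zero. If there are three zeros, the middle one therefore lies in the interior of the second interval.
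\end{proof}

\textbf{Step 2.}
Let $y$ minimize $h$ on $[u,v]$. The measure $P+\ep((1-2\alpha)\delta_y-P^\circ)$ has the form \eqref{EqnClass} for $0\le\ep\le1$. By \eqref{EqnVariation}, $\int(h(y)-h)\,dP^\circ\ge0$. Therefore
\begin{equation}\label{EqnMinimizers}
P^\circ\text{ is supported on the minimizers of $h$ on }[u,v].
\end{equation}
By Claim~\ref{ClaimZeros} there are finitely many minimizers, so $P$ has finite support. We may thus shift the whole atom at $u$, or at $v$, slightly in either direction without leaving the form \eqref{EqnClass}. This gives $h'(u)=h'(v)=0$. An atom in $(u,v)$ would be the middle one of three zeros of $h'$, and also a local minimum of $h$. Claim~\ref{ClaimZeros} rules this out. So $P$ is supported on $\{u,v\}$.

\textbf{Step 3.}
Suppose that both atoms have mass greater than $\alpha$. By \eqref{EqnMinimizers}, both minimize $h$ on $[u,v]$, so $\int h\,dP\le h(1)$. But $P$ has mean one and $\Gamma$ is strictly convex, so
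$$\int h\,dP-h(1)=R\,\Gamma'(G(P))\,G(P)-F(P)>R\,\Gamma(G(P))-F(P)=0.$$
This contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmRHC}]
Assume the inequality for all spikes. We prove the stronger statement that \eqref{EqnFG} holds on all of $\cP_\alpha$.

If $P\to\delta_1$ in $\cP_\alpha\setminus\{\delta_1\}$, then $u,v\to1$, because each carries mass at least $\alpha$. By Taylor's formula,
$$\frac{F(P)}{\Gamma(G(P))}\to\frac{\rho^2(1-q)}{1-p}.$$
Taking spikes with $r\to1$ shows that this limit is at most $1$. Use it as the value of the ratio at $\delta_1$.

The functional $F$ is continuous, and $G$ is lower semicontinuous and positive away from $\delta_1$. So the ratio is upper semicontinuous on $\cP_\alpha$ and attains its maximum $R$. If $R>1$, then Lemma~\ref{LemmaStructure} shows that the maximizer is the law of a normalized spike. This contradicts the assumption.
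\end{proof}

The form \eqref{EqnFG} also gives the optimal version of the universal condition \eqref{EqnMOS}.

\begin{prop}\label{PropUniversal}
For $q<p<1$, the following are equivalent:
\begin{enumerate}
\item \eqref{EqnRHC} holds on every finite probability space;
\item \eqref{EqnRHC} holds for the uniform measure on $[m]$, for all large $m$;
\item $b_q(\rho x+1-\rho)\le b_p(x)$ for all $x>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Condition 3 gives $F\le G\le\Gamma(G)$, hence condition 1, and so condition 2. Now assume condition 2. Let $f$ equal $x$ at one point of $[m]$ and $\frac{m-x}{m-1}$ elsewhere. Then $F=\frac1mb_q(\rho x+1-\rho)+O(m^{-2})$ and $\Gamma(G)=\frac1mb_p(x)+O(m^{-2})$. Let $m\to\infty$.
\end{proof}

\subsection{The case $q=0$}

Let $0<p<1$. For $\E w=0$ and $\|w\|^2:=\E w^2\to0$, Taylor's formula gives
\begin{equation}\label{EqnTaylor}
J_p(1+w)=\frac{1-p-\rho^2}2\,\E w^2+\frac{2\rho^3-(1-p)(2-p)}6\,\E w^3+O(\|w\|^4).
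\end{equation}
The error is uniform for $p$ in compact subsets of $(0,1)$.

\begin{lemma}\label{LemmaThree}
The derivative $j_p'$ has at most three zeros in $(0,\infty)$, counted with multiplicity. It is positive for large $r$.
\end{lemma}

\begin{proof}
By \eqref{Eqnj},
$$rj_p'(r)=s(r)-\frac{\alpha r^p}{1-\alpha+\alpha r^p},\qquad s(r)=\frac{\alpha\rho_1r}{1-\rho_1+\rho_1r}+\frac{(1-\alpha)\rho_0r}{1-\rho_0+\rho_0r}.$$
Clearing denominators shows that $\frac{s}{1-s}=\frac{r(c_1+c_2r)}{c_3+c_4r}$ for some positive constants $c_i$. Thus $j_p'$ is a positive smooth function times
$$(1-\alpha)\,r(c_1+c_2r)-\alpha r^p(c_3+c_4r).$$
This is a combination of the four distinct powers $r^p,r,r^{1+p},r^2$. By Rolle's theorem it has at most three positive zeros, counted with multiplicity. The coefficient of the highest power is positive.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropCritical}]
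The function $j_p(r)$ is non-increasing in $p$. It extends continuously to $(p,r)\in(0,1)\times[0,\infty]$, because $J_p$ is invariant under scaling of $f$.

First take $p=1-\rho^2$. Applying \eqref{EqnTaylor} to $f_r/\E f_r$ gives
$$j_p(r)=-\frac{\rho^2(1-\rho)^2}6\,\alpha(1-\alpha)(1-2\alpha)(r-1)^3+O((r-1)^4).$$
So $j_p$ is negative just to the right of $1$. Also, $j_p'$ has a double zero at $1$ and is negative on both sides of it. By Lemma~\ref{LemmaThree}, $j_p'$ has a third zero in $(1,\infty)$, and hence none in $(0,1)$. It follows that $j_p>0$ on $[0,1)$. The same is then true for all smaller $p$.

By \eqref{EqnMOS} with $q=0$, we have $j_{1-\rho}\ge0$. So $p_*$ exists and lies in $[1-\rho,1-\rho^2)$.

By \eqref{EqnTaylor}, there is a neighborhood of $r=1$ on which $j_p\ge0$ for all $p$ close to $p_*$. By compactness and the maximality of $p_*$, the function $j_{p_*}$ must therefore vanish at some $r_*\in(1,\infty]$. It is non-negative and strictly increasing for large $r$, so $r_*<\infty$. If it had two zeros in $(1,\infty)$, then its derivative would vanish at both, at $1$, and at two intermediate points. This contradicts Lemma~\ref{LemmaThree}.

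The proof of Theorem~\ref{ThmRHC} now gives \eqref{EqnFG} on $\cP_\alpha$ for $(p,q)=(p_*,0)$. So $J_{p_*}\ge0$. By Lemma~\ref{LemmaStructure} with $R=1$, a non-constant $f$ with $J_{p_*}(f)=0$ takes two positive values, one of them on a set of measure $\alpha$. That set is a single point. Hence $f$ is a multiple of a spike, whose height must be $r_*$.
\end{proof}

\section{Couplings on one coordinate}\label{SecCoupling}

In Sections~\ref{SecCoupling}--\ref{SecDice} we assume $\alpha<\frac12$. We write $p=p_*$, $J=J_{p_*}$ and $\theta=1/\gamma=1/p-1$. Constants may depend on $\mu$ and $\rho$.

Reverse hypercontractive inequalities have an equivalent form in terms of relative entropies of couplings~\cite{Kam15,BN16,LCCV18}. We need a version that also controls fluctuations, and we derive it directly.

Let $\cF=\{f\ge0:\E f=1\}$. For $f\in\cF$, define
$$\Pi_f(x,y)=\frac{\mu(x)f(x)T(x,y)}{Tf(y)},\qquad g_f=T\Big(\frac1{Tf}\Big).$$
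Since $1-\rho\le Tf\le1/\alpha$, both $\log Tf$ and $\log g_f$ are uniformly bounded. By reversibility of $T$, the second marginal of $\Pi_f$ is $\mu$. The first marginal is
$$Q_f(x)=\mu(x)f(x)g_f(x).$$
The first part of the next lemma is an instance of Sinkhorn scaling~\cite{Sin67}.

\begin{lemma}\label{LemmaScaling}
Every distribution $Q$ on $\Omega$ equals $Q_f$ for some $f\in\cF$. If $Q_f=\mu$, then $f=1$.
\end{lemma}

\begin{proof}
Maximize $\E_Q\log f-\E\log Tf$ over the $f\in\cF$ that vanish outside the support of $Q$. A maximizer exists and is positive on that support. The objective is invariant under scaling, so its partial derivatives there are zero. They equal $Q(x)/f(x)-\mu(x)g_f(x)$, so $Q=Q_f$.

If $f$ is not constant, then $Tf<\max f$ everywhere. Hence $fg_f>1$ at a maximum point of $f$, and $Q_f\ne\mu$.
\end{proof}

On the support of $\Pi_f$, define
\begin{equation}\label{Eqnxi}
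\begin{split}
\xi_f(x,y)&=\log\frac{\Pi_f(x,y)}{Q_f(x)T(x,y)}-\theta\log\frac{Q_f(x)}{\mu(x)}\\
&=-\log g_f(x)-\log Tf(y)-\theta\log\big(f(x)g_f(x)\big).
\end{split}
\end{equation}
With all moments taken under $\Pi_f$, put
$$D_f=D(Q_f\|\mu),\qquad U_f=\Var\log\frac{Q_f}{\mu},$$
$$\Delta_f=-\E\xi_f,\qquad V_f=\Var\xi_f,\qquad W_f=\E|\xi_f+\Delta_f|^3.$$
These five quantities are continuous on $\cF$. Indeed, the only unbounded term is $\log f(x)$, and it occurs with probability $O(f(x))$.

Let $\cF_*$ be the finite set of non-constant $f\in\cF$ with $J(f)=0$.

\begin{lemma}\label{LemmaDrift}
For all $f\in\cF$, we have $\Delta_f\ge J(f)\ge0$. For $f\in\cF_*$, we have
$$Q_f=\frac{f^p\mu}{\E f^p},\qquad\xi_f(x,y)=\E\log Tf-\log Tf(y),\qquad D_f=D_*,\qquad V_f=V_*.$$
\end{lemma}

\begin{proof}
We have $\E_{Q_f}\log g_f=D_f-\E_{Q_f}\log f$. By \eqref{Eqnxi},
$$\Delta_f=\frac1pD_f-\E_{Q_f}\log f+\E\log Tf=J(f)+\frac1pD\Big(Q_f\,\Big\|\,\frac{f^p\mu}{\E f^p}\Big).$$
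This proves the first statement.

A function $f\in\cF_*$ is positive and minimizes $J$. So the gradient of $J$ vanishes at $f$, which says that $g_f=f^{p-1}/\E f^p$. This gives the formula for $Q_f$. Substituting in \eqref{Eqnxi} gives $\xi_f=\log\|f\|_p-\log Tf(y)$, and $\log\|f\|_p=\E\log Tf$. The values of $D_f$ and $V_f$ follow because $f$ is a multiple of $f_{r_*}$.
\end{proof}

\begin{lemma}\label{LemmaMoments}
There is a constant $C$ such that $U_f,V_f,W_f\le CD_f$ on $\cF$. Furthermore, for every $\ep>0$ there is a constant $K_\ep$ such that
\begin{equation}\label{EqnRigid}
|V_f-\sigma^2D_f|\le\ep D_f+K_\ep\Delta_f\qquad\text{for all }f\in\cF.
\end{equation}
\end{lemma}

\begin{proof}
Let $f=1+w$ with $w\to0$. Then $g_f=1-\rho^2w+O(\|w\|^2)$, and so
$$\frac{Q_f}\mu=1+(1-\rho^2)w+O(\|w\|^2),\qquad D_f\sim\frac{(1-\rho^2)^2}2\|w\|^2,\qquad\xi_f=O(\|w\|).$$
This proves the first statement near $f=1$. Elsewhere $D_f>0$ by Lemma~\ref{LemmaScaling}, and compactness applies.

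On $\cF_*$ we have $V_f=\sigma^2D_f>0$. So $|V_f-\sigma^2D_f|\le\ep D_f$ on an open neighborhood $N$ of $\cF_*$. On $\cF\setminus N$ we have $J(f)\ge cD_f$ for some $c>0$. Near $f=1$, this follows from \eqref{EqnTaylor} and the strict inequality $p<1-\rho^2$. On the remaining compact set, $J$ is positive by Proposition~\ref{PropCritical}. Since $\Delta_f\ge J(f)$, we can take $K_\ep=(C+\sigma^2)/c$.
\end{proof}

\section{Product spaces}\label{SecProd}

In this section we prove the two halves of Theorem~\ref{ThmEscape}. Write $z=\Phi^{-1}(a)$.

\subsection{Lower bound}

Let $B\subseteq\Omega^n$ have measure exactly $e^{-\ell}$, and let $\nu=\mu^n(\cdot\mid B)$. We construct a law $\Pi$ for a pair $(X,Y)$, one coordinate at a time. Given the first $i-1$ coordinates, let $\nu_i$ be the conditional law under $\nu$ of the $i$-th coordinate given $X_1,\dots,X_{i-1}$. By Lemma~\ref{LemmaScaling}, choose $f^{(i)}\in\cF$, depending only on $\nu_i$, with $Q_{f^{(i)}}=\nu_i$. Then sample $(X_i,Y_i)$ from $\Pi_{f^{(i)}}$.

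Under $\Pi$ we have $X\sim\nu$ and $Y\sim\mu^n$. Write $\xi_i=\xi_{f^{(i)}}(X_i,Y_i)$ and $S=\sum_i\xi_i$. Since $\sum_i\log(\nu_i(X_i)/\mu(X_i))=\ell$, equation \eqref{Eqnxi} gives
$$\Pi(x,y)=\nu(x)\,T^{\otimes n}(x,y)\,e^{S+\theta\ell}\qquad(x\in B,\ y\in\Omega^n).$$
Hence, for every $A$ with $\mu^n(A)\le a$ and every real $t$,
\begin{equation}\label{EqnChange}
\PP(Y\notin A\mid X\in B)=\E_\Pi\big[e^{-S-\theta\ell}\,\one\{Y\notin A\}\big]\ge e^{-\theta\ell-t}\big(\Pi(S\le t)-a\big).
\end{equation}

Let $D_i,\Delta_i,V_i$ be the quantities of Section~\ref{SecCoupling} for $f^{(i)}$. They are predictable. Put
$$\bar D=\sum_{i\le n}D_i,\qquad\bar\Delta=\sum_{i\le n}\Delta_i,\qquad M_j=\sum_{i\le j}(\xi_i+\Delta_i).$$
Then $M$ is a martingale, and $S=M_n-\bar\Delta\le M_n$. The difference $\ell-\bar D$ is also the final value of a martingale, with increments $\log(\nu_i(X_i)/\mu(X_i))-D_i$. So Lemma~\ref{LemmaMoments} gives
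\begin{equation}\label{EqnSecond}
\E_\Pi\bar D=\ell,\qquad\E_\Pi(\bar D-\ell)^2\le C\ell,\qquad\E_\Pi M_n^2\le C\ell.
\end{equation}
None of these bounds involves $n$.

\begin{prop}\label{PropCLT}
Along any sequence of pairs $(n,B)$ with $\ell\to\infty$, and for every real $w$,
$$\liminf\ \Pi\big(S\le w\sigma\sqrt\ell\big)\ge\Phi(w).$$
\end{prop}

\begin{proof}
We use the martingale central limit theorem in the following form~\cite[Theorem 35.12]{Bil95}. Consider an array of martingale differences. Suppose that the row sums of conditional variances tend to $1$ in probability, and the row sums of third absolute moments tend to $0$. Then the row sums converge in law to $N(0,1)$.

\textbf{Step 1.}
Continue $M$ after time $n$ with independent fair $\pm1$ steps, and set $V_i=1$ for $i>n$. Let $\bar V_j=\sum_{i\le j}V_i$. For $s>0$, let $\tau(s)$ be the first $j$ with $\bar V_j\ge s\ell$. This stopping time is at most $n+s\ell+1$. The $V_i$ are uniformly bounded, so $\bar V_{\tau(s)}=s\ell+O(1)$.

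Put $\tau=\tau(\sigma^2)$. By Lemma~\ref{LemmaMoments} and \eqref{EqnSecond}, the third absolute moments of the increments of $M$ stopped at $\tau$ add up to at most $C\ell+\sigma^2\ell+1=o(\ell^{3/2})$. Therefore $M_\tau/(\sigma\sqrt\ell)$ converges in law to $N(0,1)$.

\textbf{Step 2.}
Fix $\ep\in(0,\sigma^2/2)$, and let $\tau_\pm=\tau(\sigma^2\pm2\ep)$. Then
$$\E_\Pi(M_{\tau_+}-M_{\tau_-})^2\le4\ep\ell+O(1).$$
Let $H$ be the event that
$$\max_{\tau_-\le j\le\tau_+}|M_j-M_{\tau_-}|\le\ep^{1/3}\sqrt\ell,\qquad|\bar D-\ell|\le\ell^{2/3},\qquad M_n\le\tfrac12\ell^{2/3}.$$
By Doob's maximal inequality and \eqref{EqnSecond}, $\Pi(H)\ge1-4\ep^{1/3}-o(1)$.

\textbf{Step 3.}
Assume that $H$ occurs and that $\ell$ is large. If $\bar\Delta>\ell^{2/3}$, then $S\le-\frac12\ell^{2/3}\le w\sigma\sqrt\ell$. Otherwise, summing \eqref{EqnRigid} over the coordinates gives
$$|\bar V_n-\sigma^2\ell|\le\ep\bar D+K_\ep\bar\Delta+\sigma^2|\bar D-\ell|<2\ep\ell.$$
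In this case both $n$ and $\tau$ lie in $[\tau_-,\tau_+]$, so $S\le M_n\le M_\tau+2\ep^{1/3}\sqrt\ell$. Combining the two cases with Step 1, we get
$$\liminf\ \Pi\big(S\le w\sigma\sqrt\ell\big)\ge\Phi\big(w-2\ep^{1/3}/\sigma\big)-4\ep^{1/3}.$$
Let $\ep\to0$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{ThmEscape}]
Fix $w>z$. Consider any sequence with $L\to\infty$, together with sets $A,B$ that are admissible for $e_a(L)$. Write $\mu^n(B)=e^{-\ell}$, so that $\ell\le L$. It suffices to show that, along a subsequence,
\begin{equation}\label{EqnGoal}
\log\PP(Y\notin A\mid X\in B)\ge-\theta L-w\sigma\sqrt L-O(1).
\end{equation}
We may assume that $\ell$ is bounded or tends to infinity.

If $\ell$ is bounded, then by \eqref{EqnSecond} there is a constant $t$ with $\Pi(S\le t)\ge\frac{1+a}2$. By \eqref{EqnChange}, the left side of \eqref{EqnGoal} is bounded below.

If $\ell\to\infty$, take $t=w\sigma\sqrt\ell$ in \eqref{EqnChange}. Since $\Phi(w)>a$, Proposition~\ref{PropCLT} gives \eqref{EqnGoal} with $\ell$ in place of $L$. The function $\theta\ell+w\sigma\sqrt\ell$ is increasing for large $\ell$, so \eqref{EqnGoal} follows.
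\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of the upper bound in Theorem~\ref{ThmEscape}]
Fix $w<z$, and let $f\in\cF_*$ be the normalized spike at $\omega$. Take $n=\lfloor(L-\log^2L)/D_*\rfloor$. Let $B$ be the set of strings with exactly $\lceil nx_*\rceil$ coordinates equal to $\omega$. By Stirling's formula, for large $L$,
$$\mu^n(B)=e^{-nD_*+O(\log n)}\ge e^{-L}.$$
By Lemma~\ref{LemmaDrift}, the ratio $Q_f/\mu$ equals $x_*/\alpha$ at $\omega$ and $(1-x_*)/(1-\alpha)$ elsewhere. So for $x\in B$,
$$\Lambda(x):=\sum_i\log\frac{Q_f(x_i)}{\mu(x_i)}=nD_*+O(1).$$

By the same lemma, $S(y)=\sum_i\xi_f(x_i,y_i)$ does not depend on $x$. It is a decreasing affine function of the number of coordinates of $y$ equal to $\omega$. Under $\mu^n$ it is a sum of independent and identically distributed terms with mean zero and variance $V_*$. Let
$$A=\big\{y:S(y)\le w\sqrt{nV_*}\big\}.$$
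Then $\mu^n(A)\to\Phi(w)<a$. By \eqref{Eqnxi}, for each $x\in B$,
$$\sum_{y\notin A}T^{\otimes n}(x,y)=\sum_{y\notin A}\Pi_f^{\otimes n}(y\mid x)\,e^{-S(y)-\theta\Lambda(x)}\le e^{-\theta nD_*-w\sqrt{nV_*}+O(1)}.$$
The exponent is $-\theta L-w\sigma\sqrt L+o(\sqrt L)$. Let $w\uparrow z$.
\end{proof}

\section{Correlation distillation from dice}\label{SecDice}

As in~\cite{MORSS06}, the agreement probability is governed by high moments of a smoothed indicator, and these are governed by the set where that indicator is close to $1$. Define
$$\cS_a(k)=\sup\big\{\E\big[(T^{\otimes n}\one_A)^k\big]:\ n\ge1,\ \mu^n(A)\le a\big\}.$$
The following statement also covers biased coins and loaded dice.

\begin{coro}\label{CoroMoments}
Assume $\alpha<\frac12$, and fix $a\in(0,1)$. As $k\to\infty$,
$$\log\cS_a(k)=-\gamma\log k+\gamma^{3/2}\sigma\Phi^{-1}(a)\sqrt{\log k}+o(\sqrt{\log k}).$$
\end{coro}

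\begin{proof}
For a fixed real $\eta$, let
$$L=\gamma\log k-\big(\gamma^{3/2}\sigma\Phi^{-1}(a)-\eta\big)\sqrt{\log k}.$$
Then $\sqrt L=\sqrt{\gamma\log k}+O(1)$, and Theorem~\ref{ThmEscape} gives
\begin{equation}\label{EqnInvert}
\log e_a(L)=-\log k-(\eta/\gamma+o(1))\sqrt{\log k}.
\end{equation}

\textbf{Lower bound.}
Take $\eta>0$. By \eqref{EqnInvert}, for large $k$ there are sets $A,B$, admissible for $e_a(L)$, with $\PP(Y\notin A\mid X\in B)\le1/k$. Jensen's inequality on $B$ gives
$$\E\big[(T^{\otimes n}\one_A)^k\big]\ge\mu^n(B)\,(1-1/k)^k\ge e^{-L}/4.$$

\textbf{Upper bound.}
Take $\eta<0$ and $\delta=(\log k)^2/k$. By \eqref{EqnInvert}, $e_a(L)>\delta$ for large $k$. Given $A$ with $\mu^n(A)\le a$, let $B=\{T^{\otimes n}\one_A\ge1-\delta\}$. If $B$ is non-empty, then $\PP(Y\notin A\mid X\in B)\le\delta$. So in all cases $\mu^n(B)<e^{-L}$, and
$$\E\big[(T^{\otimes n}\one_A)^k\big]\le e^{-L}+(1-\delta)^k\le e^{-L}+e^{-(\log k)^2}\le2e^{-L}.$$

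Let $\eta\to0$ in both bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmDice}]
Given balanced functions $\phi_1,\dots,\phi_k$, let $A_{ij}=\phi_i^{-1}(j)$. By conditional independence and H\"older's inequality, the agreement probability is
$$\sum_{j=1}^m\E\prod_{i=1}^kT^{\otimes n}\one_{A_{ij}}\le\sum_{j=1}^m\prod_{i=1}^k\|T^{\otimes n}\one_{A_{ij}}\|_k\le m\,\cS_{1/m}(k).$$
Conversely, a set $A\subseteq[m]^n$ of measure at most $\frac1m$ is contained in $\phi^{-1}(1)$ for some balanced $\phi$. If all players use $\phi$, they agree with probability at least $\E[(T^{\otimes n}\one_A)^k]$. Hence
$$\cS_{1/m}(k)\le\cM_{m,\rho}(k)\le m\,\cS_{1/m}(k).$$
Apply Corollary~\ref{CoroMoments} with $a=\alpha=\frac1m$, and use $\Phi^{-1}(\frac1m)=-\Phi^{-1}(1-\frac1m)$.
\end{proof}

\appendix

\section{Dependence of the exponent on $m$ and $\rho$}\label{SecGamma}

In this appendix we use the notation of Section~\ref{SecRHC} with $q=0$, and write $s=1-p$.

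\begin{proof}[Proof of Proposition~\ref{PropGamma}]
\textbf{Part 1.}
The two bounds restate $1-\rho\le p_*<1-\rho^2$. For monotonicity, let $\alpha'<\alpha<\frac12$, and let $P$ be the law of the normalized extremal spike for $\alpha$. Then $P\in\cP_{\alpha'}$, and neither atom of $P$ has mass $\alpha'$. At $p=p_*(\alpha')$, inequality \eqref{EqnFG} holds on $\cP_{\alpha'}$, and by Lemma~\ref{LemmaStructure} it is strict at $P$. So the function $j_p$ for the parameter $\alpha$ satisfies
$$j_{p_*(\alpha')}(r_*)>0=j_{p_*(\alpha)}(r_*).$$
Since $j_p$ is non-increasing in $p$, we get $p_*(\alpha')<p_*(\alpha)$.

\textbf{Part 2.}
By Part 1, only $0<s\le\rho$ needs to be considered. Taylor's formula gives
$$b_{1-s}(x)=s(x-1)^2\int_0^1\frac{1-t}{(1+t(x-1))^{1+s}}\,dt.$$
The integral is positive and continuous for $(x,s)\in[0,m]\times[0,\frac12]$. So as $\rho\to0$, uniformly for $x\in[0,m]$,
\begin{align*}
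b_{1-s}(x)&=(1+o(1))\,s\,(x\log x-x+1),\\
b_0(\rho x+1-\rho)&=(1+o(1))\,\rho^2(x-1)^2/2.
\end{align*}
For the normalized spike with $f(\omega)=my$, where $0<y<1$, it follows that
$$F=(1+o(1))\frac{\rho^2(my-1)^2}{2(m-1)},\qquad\Gamma(G)=(1+o(1))\,s\,d(y\|1/m),$$
uniformly in $y$. It is shown in~\cite[Appendix B]{GP23} that
$$\sup_{y\ne1/m}\frac{(my-1)^2}{d(y\|1/m)}=\frac{m(m-2)}{\log(m-1)}.$$
Therefore $1-p_*\sim\rho^2\frac{m(m-2)}{2(m-1)\log(m-1)}$, and $\gamma\sim1/(1-p_*)$.

\textbf{Part 3.}
By Part 1 and Proposition~\ref{PropUniversal}, the limit $s_\infty=\lim_m(1-p_*)\le\rho$ is the smallest $s$ such that
\begin{equation}\label{EqnPointwise}
b_0(\rho x+1-\rho)\le b_{1-s}(x)=\frac{x(1-s-x^{-s})+s}{1-s}\qquad\text{for all }x>0.
\end{equation}
Write $\beta=\log(1/\rho)$. We must show that $s_\infty\sim\rho/\beta$.

For $x\ge1$, the right side of \eqref{EqnPointwise} is at most $sx\log x/(1-s)$. Taking $x=1+K/\rho$ with $K$ fixed gives
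$$K-\log(1+K)\le(1+o(1))\,s_\infty K\beta/\rho.$$
Since $K$ is arbitrary, $s_\infty\ge(1-o(1))\rho/\beta$.

For the other direction, fix $\ep\in(0,1)$, and let $s=(1+\ep)\rho/\beta$ and $x_0=\rho^{-1+\ep/3}$. For $x\ge x_0$, the left side of \eqref{EqnPointwise} is at most $\rho x$. The right side is at least
$$x(1-s-x_0^{-s})=(1+o(1))(1+\ep)(1-\ep/3)\rho x,$$
which is larger for small $\rho$. On $(0,x_0]$, both sides vanish to second order at $x=1$. The second derivative of the left side is at most $\rho^2/(1-\rho)^2$. That of the right side is at least $sx_0^{-1-s}\sim(1+\ep)\rho^{2-\ep/3}/\beta$, which is again larger for small $\rho$. So \eqref{EqnPointwise} holds, and $s_\infty\le(1+\ep)\rho/\beta$.
\end{proof}

\end{document}
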